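\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator*{\colim}{colim}
\def\lotimes{\otimes^{\mathrm L}}
\def\rD{\mathrm{D}}
\def\Db{\mathrm{D^b}}
\def\op{\mathrm{op}}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\cL{\mathscr{L}}
\def\M{\mathscr{M}}
\def\N{\mathscr{N}}
\def\Q{\mathscr{Q}}
\def\T{\mathscr{T}}
\def\X{\mathscr{X}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
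\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{When is the truncation of a dg category a localization?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanihara proved that for a dg category $\A$ with shifts, the functor $\A^{\leq0}\to\A$ is a localization whose kernel is compactly generated by $H^0\A$. For an arbitrary dg category, we give necessary and sufficient conditions for the truncation to be a localization, for its kernel to be compactly generated, for its kernel to be generated by $H^0\A$, and for the whole conclusion to hold. The conditions involve only the triangulated category $\per\A$ and its subcategory of representable modules.

We then characterize the contravariantly finite subcategories which give connective resolutions. We prove a converse to Hanihara's criterion by finite resolutions, and show that his bound on the global dimension is an equality.

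Finally, we show that compact generation of the kernel can fail, even for a smooth connective resolution given by one object of a Hom-finite category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Many triangulated categories are studied as quotients of the derived category of a connective dg algebra. Cluster categories \cite{Am} are defined in this way, and a non-commutative resolution \cite{VdB} given by a generator presents the bounded derived category of a singular ring as such a quotient. In both cases the connective algebra can be recovered from the quotient, by truncating the derived endomorphism algebra of a distinguished object. Hanihara \cite{Ha} made this the starting point of a general theory, based on a localization theorem for dg categories with shifts. In this paper we determine exactly how far that theorem extends.

\subsection{Truncation of arbitrary dg categories}
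The \emph{truncation} $\A^{\leq0}$ of a dg category $\A$ has the same objects, and its morphism complexes are the subcomplexes $\A(A,B)^{\leq0}$. A dg functor is a \emph{localization} if restriction along it is fully faithful on derived categories. Its \emph{kernel} is the kernel of the induction functor. We write $H^0\A$ also for the set of $\A^{\leq0}$-modules $H^0\A(-,A)$. Put
\[ \T=\per\A,\qquad \M=\add\{\A(-,A)\mid A\in\A\}\subset\T,\qquad \M_{[a,b]}=\M[a]\ast\M[a+1]\ast\cdots\ast\M[b]. \]

\begin{Thm}[{Hanihara \cite[3.1]{Ha}}]\label{old}
If the representable $\A$-modules are closed under $[1]$ and $[-1]$ up to isomorphism, then $\A^{\leq0}\to\A$ is a localization. Its kernel is generated by $H^0\A$, which consists of compact objects.
\end{Thm}

The hypothesis fails for both of the motivating examples above in general. It cannot simply be dropped, as the polynomial algebra on a generator of degree $2$ shows. Other sufficient conditions are known: the existence of finite resolutions for all objects \cite[5.14, 5.16]{Ha}, cluster tilting \cite{To} (see \cite{Ch} for the pretriangulated case), and the generation hypotheses of derived Gabriel--Popescu theorems \cite[C.2.1.6]{Lu}, \cite{GR}. To state conditions which are also necessary, we use the following notions.

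\begin{Def}\label{filt}
Let $\X$ be an additive subcategory of a triangulated category. An \emph{$\X$-filtration} of an object $X$ is a sequence $\cdots\to W_{i-1}X\to W_iX\to\cdots$ such that the cone of $W_{i-1}X\to W_iX$ lies in $\X[i]$, with $W_iX=0$ for $i\ll0$ and with $W_iX=X$ and identity maps for $i\gg0$. A morphism $f\colon Y\to X$ of filtered objects is \emph{filtered} if there are morphisms $f_i\colon W_iY\to W_iX$ commuting with the transition maps such that $f_i=f$ for $i\gg0$.
\end{Def}

Objects of $\T$ are always filtered with respect to $\M$. As in \cite[5.10]{Ha}, a \emph{right $\M$-resolution} of $X\in\T$ consists of triangles $X_{i+1}\to M_i\to X_i$, where $X_0=X$ and each $M_i\to X_i$ is a right $\M$-approximation. It is \emph{finite of length at most $n$} if $X_n\in\M$.

\begin{Thm}[=\,\ref{main}]\label{intro-main}
Let $\A$ be any dg category.
\begin{enumerate}
\item The truncation $\A^{\leq0}\to\A$ is a localization if and only if for every morphism $f\colon Y\to X$ in $\T$ with $Y$ filtered, there is a split monomorphism $s$ from $X$ to a filtered object such that $sf$ is filtered.
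\item It is a localization with compactly generated kernel if and only if every morphism between filtered objects becomes filtered after a change of the filtration of its target.
\item It is a localization with kernel generated by $H^0\A$ if and only if every object of $\T$ is a direct summand of an object of some $\M_{[0,n]}$.
\item The whole conclusion of \ref{old} holds if and only if $M[-1]$ has a finite right $\M$-resolution for every $M\in\M$.
\end{enumerate}
\end{Thm}

Theorem \ref{old} follows from the case of (4) where the resolutions have length $0$. In particular, closure under $[-1]$ alone suffices. The theorem also shows that all four properties depend only on the pair $(\T,\M)$ and not on the enhancement. Parts (1) and (2) combine Krause's description of cohomological quotient functors \cite[4.4, 4.5]{Kr2} with a lifting lemma (\ref{lift}), which describes the image of $\per\A^{\leq0}$ from inside $\T$.

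\subsection{Connective resolutions}
Following \cite[5.1]{Ha}, we say that $\A$ \emph{gives a connective resolution} if $\A^{\leq0}\to\A$ is a localization and $\A^{\leq0}$ has finite global dimension. In \cite{Ha} the definition is made for a subcategory of an ambient category. Such a subcategory is necessarily generating \cite[5.2]{Ha}, so the two formulations agree.

By \cite[5.16]{Ha}, if all objects of $\T$ have finite right $\M$-resolutions of length at most $n$, then $\A$ gives a connective resolution of global dimension at most $n+2$. This condition is not necessary. For instance, if $M$ is a non-commutative resolution in a module category, then $M[-1]$ has no finite resolution. We therefore allow resolutions to leave a remainder.

\begin{Def}\label{stop}
A right $\M$-resolution of $X$ \emph{stops after $n$ steps} if $\Hom(\M[j],X_n)=0$ for all $j\geq0$. We then call $X_n[n]$ its \emph{residue}.
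\end{Def}

\begin{Thm}[=\,\ref{conn}]
Suppose that $\M$ is contravariantly finite in $\T$, and let $c\geq1$. Then $\A$ gives a connective resolution of global dimension at most $c+1$ if and only if the following hold.
\begin{enumerate}
\item[(a)] Every object of $\M[-1]\ast\M$ has a right $\M$-resolution which stops after $c$ steps.
\item[(b)] Every object of $\T$ has a right $\M$-resolution which stops, and whose residue $Z$ satisfies $\Hom(\M[j],Z)=0$ for all $j\geq c$.
\end{enumerate}
\end{Thm}

For one object of a Hom-finite category, condition (b) alone characterizes connective resolutions (\ref{homfin}). We also identify the connective resolutions covered by \cite[5.16]{Ha}, and compute their global dimension.

\begin{Thm}[=\,\ref{exact}]
Every object of $\T$ has a finite right $\M$-resolution of length at most $n$ if and only if $\M$ is contravariantly finite, $\gldim\A^{\leq0}\leq n+2$, and $H^0\A\lotimes_{\A^{\leq0}}\A=0=\A\lotimes_{\A^{\leq0}}H^0\A$. If $\T\neq0$ and $n$ is minimal, then $\gldim\A^{\leq0}=n+2$.
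\end{Thm}

\subsection{Examples}
In \ref{old} and in \cite[5.17]{Ha}, the category $\per\A$ is a Verdier quotient of $\per\A^{\leq0}$ up to summands. One would like this to hold whenever the truncation is a localization, or at least for connective resolutions of Hom-finite categories. Both statements are false.

\begin{Thm}[=\,\ref{counter}]
Let $k$ be any field.
\begin{enumerate}
\item There is a dg $k$-algebra $A$ with all $H^iA$ finite dimensional such that $A^{\leq0}$ is smooth and $A^{\leq0}\to A$ is a localization, but the kernel is not compactly generated.
\item There is a non-zero dg $k$-category $\A$ such that $\A^{\leq0}\to\A$ is a localization with kernel generated by $H^0\A$, but the kernel contains no non-zero compact object.
\end{enumerate}
\end{Thm}

Localizations whose kernel is not compactly generated go back to Keller \cite{Ke}, and Frolov \cite{Fr} recently found one with a smooth and proper source. Here the source is required to be the truncation of the target, and in (1) the target is Hom-finite. Example (1) uses a variant of the relation behind S\k{a}siada's simple radical ring \cite{SC}.

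We also show in \ref{weak} that $\A$ can be a localization of a smooth connective dg category with the same objects without being a localization of its truncation.

\section{Preliminaries}
\subsection{Conventions}
Dg categories are small and linear over a commutative ring $k$, and modules are right modules. We keep the notation $\A,\T,\M$ and put $\B=\A^{\leq0}$. Let
\[ F=-\lotimes_\B\A\colon\rD(\B)\to\rD(\A),\qquad G\colon\rD(\A)\to\rD(\B) \]
be induction and restriction, with unit $\eta$ and counit $\varepsilon$. Both functors preserve coproducts, so $\B\to\A$ is a localization if and only if $\varepsilon_M$ is invertible for all $M\in\M$. We write $\rD^{\leq n}$ and $\rD^{\geq n}$ for the aisles and coaisles of the standard $t$-structure on $\rD(\B)$, whose heart is $\Mod H^0\A$.

The following two standard facts hold for any dg functor in place of $\B\to\A$. First, for $L\in\rD(\B)$ and $Z\in\T$ we have
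\begin{equation}\label{colim}
\colim_{P\to L}\Hom(Z,FP)\xrightarrow{\ \simeq\ }\Hom(Z,FL),
\end{equation}
where the colimit is over the filtered category of morphisms from perfect modules to $L$. Indeed, both sides are homological functors of $L$ which preserve coproducts and agree on $\per\B$; see \cite[Section 2]{Kr1}. The second fact is the following.

\begin{Lem}\label{verdier}
Suppose that $\B\to\A$ is a localization, and put $\N^c=\Ker F\cap\per\B$. The following are equivalent.
\begin{enumerate}
\item[(i)] The kernel is compactly generated, that is, $\Ker F=\Loc\N^c$.
\item[(ii)] The functor $\per\B/\N^c\to\per\A$ is fully faithful.
\item[(iii)] Every morphism in $\per\B$ killed by $F$ factors through an object of $\N^c$.
\end{enumerate}
\end{Lem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[2.1]{Ne}, and (ii)$\Rightarrow$(iii) is a property of Verdier quotients. Assume (iii) and let $FL=0$. By \eqref{colim}, each morphism from a perfect module to $L$ factors through a morphism of $\per\B$ killed by $F$, hence through $\N^c$. So $L=0$ if $L$ is right orthogonal to $\N^c$, which gives (i).
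\end{proof}

Let $\Q\subset\per\B$ be the additive closure of the representable modules. Then $F\colon\Q\to\M$ is an equivalence, and $\eta_Q$ identifies $Q\in\Q$ with $(GFQ)^{\leq0}$. Put $\Q_{[a,b]}=\Q[a]\ast\cdots\ast\Q[b]$, which means $0$ if $a>b$. Since $\Q$ is silting, each $\Q_{[a,b]}$ is closed under summands and their union is $\per\B$ \cite[2.7, 2.8]{IY}. Thus every perfect module has a $\Q$-filtration. These are the weight Postnikov towers of Bondarko \cite{Bo}. Note that $\Q_{[a,b]}\subset\rD^{\leq-a}$ and $\Hom(\Q_{[a,b]},\rD^{<-b})=0$.

For $L\in\rD(\B)$ put
\[ \ell(L)=\inf\{n\mid\Hom(L,\rD^{<-n})=0\}. \]
We have $\ell(L[1])=\ell(L)+1$, and $\ell(L)\leq\max\{\ell(L'),\ell(L'')\}$ for each triangle $L'\to L\to L''$. For $P\in\per\B$ and $n\geq0$,
\begin{equation}\label{length}
P\in\Q_{[0,n]}\iff P\in\rD^{\leq0}\text{ and }\ell(P)\leq n.
\end{equation}
Indeed, if $P\in\rD^{\leq0}$, then $W_{-1}P\to P$ is zero, so $P$ is a summand of its cone and lies in some $\Q_{[0,b]}$. If also $\ell(P)\leq n$, then $P\to\cone(W_nP\to P)$ is zero, so $P$ is a summand of $W_nP$.

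\subsection{Lifting filtrations}
The following estimate is of the kind used for fundamental domains of cluster categories \cite{Am,IY}.

\begin{Lem}\label{compare}
Let $P\in\Q_{[a,b]}$. Then $\cone\eta_P\in\rD^{\geq1-b}$. Consequently, for $P'\in\Q_{[c,d]}$ the map $F\colon\Hom(P',P)\to\Hom(FP',FP)$ is injective if $c\geq b-1$ and bijective if $c\geq b$.
\end{Lem}
\begin{proof}
The first assertion says that $H^j\eta_P$ is bijective for $j\leq-b$ and injective for $j=1-b$. This holds for $P\in\Q[i]$ with $i\leq b$, and is preserved under extensions by the five lemma. The second assertion follows by adjunction, as $P'\in\rD^{\leq-c}$.
\end{proof}

\begin{Lem}\label{lift}
\begin{enumerate}
\item Every filtered object of $\T$ is isomorphic, as a filtered object, to $FP$ for a $\Q$-filtered module $P$. In particular, $\M_{[a,b]}$ is the essential image of $\Q_{[a,b]}$.
\item Let $P,P'$ be $\Q$-filtered. A morphism $FP\to FP'$ is filtered if and only if it is of the form $Fg$.
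\end{enumerate}
\end{Lem}
\begin{proof}
For a $\Q$-filtered module $P$ we write $P_i=W_iP$, with triangles
\[ Q_i[i-1]\xrightarrow{\ \delta\ }P_{i-1}\xrightarrow{\ p\ }P_i\xrightarrow{\ \pi\ }Q_i[i], \]
and we use primes for $P'$.

(1) Suppose that the filtration of $X$ has been lifted up to $W_{i-1}X\simeq FP_{i-1}$. Then $W_iX$ is the cone of a morphism $FQ_i[i-1]\to FP_{i-1}$ with $Q_i\in\Q$. This morphism has the form $F\delta$ by \ref{compare}. Put $P_i=\cone\delta$ and complete to an isomorphism of triangles.

(2) Every $g\colon P\to P'$ is filtered, by descending induction and $\Hom(P_{i-1},Q_i'[i])=0$. So $Fg$ is filtered. Conversely, let $f_i\colon FP_i\to FP'_i$ commute with the transition maps. We show by induction that each $f_i$ is in the image of $F$. Suppose that $f_{i-1}=Fg$. Then $F(p'g\delta)=f_iF(p\delta)=0$. By \ref{compare}, $F$ is injective on $\Hom(Q_i[i-1],P_i')$, so $p'g\delta=0$. Hence $p'g=g'p$ for some $g'\colon P_i\to P_i'$. Now $(f_i-Fg')Fp=0$, so $f_i-Fg'$ is the composite of $F\pi$ and a morphism $FQ_i[i]\to FP_i'$. The latter has the form $Fh$ by \ref{compare}. Therefore $f_i=F(g'+h\pi)$.
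\end{proof}

\subsection{Resolutions and residues}
For $X\in\T$ put $RX=(GX)^{\leq0}$. Let $\rho_X\colon FRX\to X$ be adjoint to the inclusion $RX\to GX$, and put $\Phi X=\cone\rho_X$. For $Q\in\Q$ we have $RFQ=Q$ and $\Phi FQ=0$.

\begin{Lem}\label{res}
Let $X\in\T$ and $n\geq1$. Then $X$ has a right $\M$-resolution which stops after $n$ steps if and only if $RX\in\Q_{[0,n-1]}$. In this case the residue is isomorphic to $\Phi X$. In particular, $X$ has a finite right $\M$-resolution of length at most $n-1$ if and only if $RX\in\Q_{[0,n-1]}$ and $\Phi X=0$.
\end{Lem}
\begin{proof}
Let $X_1\to M_0\to X$ be a triangle whose second map is a right $\M$-approximation, and represent it by a short exact sequence of dg modules. The second map is surjective on $H^0$, so the sequence remains exact after truncation, as in \cite[5.12]{Ha}. We obtain a triangle
\[ RX_1\to RM_0\to RX. \]
The maps $\rho$ are natural at the level of dg modules, so their cones also form a triangle. Thus $\Phi X\simeq(\Phi X_1)[1]$.

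A resolution stops after $n$ steps exactly when $RX_n=0$. In that case the triangles above give $RX\in\Q_{[0,n-1]}$ and $\Phi X\simeq(\Phi X_n)[n]=X_n[n]$.

Conversely, suppose that there is a triangle $P\to Q\to RX$ with $Q\in\Q$ and $P\in\Q_{[0,n-2]}$. Its second map is surjective on $H^0$. Hence the corresponding map $FQ\to X$ is a right $\M$-approximation, and its cocone $X_1$ satisfies $RX_1\simeq P$. We conclude by induction on $n$.

For the last assertion, note that there is a resolution with $X_{n-1}\in\M$ if and only if there is one with $X_n=0$.
\end{proof}

\section{Truncation of dg categories}
\subsection{The localization theorem}
We now prove the main result, with two refinements which reduce the number of objects to be tested.

\begin{Thm}\label{main}
Let $\A$ be any dg category.
\begin{enumerate}
\item $\B\to\A$ is a localization if and only if for every $f\colon Y\to X$ in $\T$ with $Y$ filtered, there is a split monomorphism $s\colon X\to X'$ with $X'$ filtered such that $sf$ is filtered. It suffices to test $X\in\M$.
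\item $\B\to\A$ is a localization with compactly generated kernel if and only if every morphism between filtered objects of $\T$ is filtered for some other choice of filtration of its target.
\item $\B\to\A$ is a localization with kernel $\Loc H^0\A$ if and only if every object of $\T$ is a summand of an object of some $\M_{[0,n]}$. It suffices to test the objects $M[-m]$ with $M\in\M$ and $m\geq1$.
\item $\B\to\A$ is a localization with kernel $\Loc H^0\A$ and $H^0\A\subset\per\B$ if and only if $M[-1]$ has a finite right $\M$-resolution for every $M\in\M$.
\end{enumerate}
\end{Thm}

We begin with a form of \ref{old} which needs no hypothesis.

\begin{Prop}\label{excision}
Put $\cL=\Loc H^0\A\subset\rD(\B)$ and $\cL'=\Loc F(H^0\A)\subset\rD(\A)$. Then $\cL$ contains every $\rD^{\geq n}$, and $F$ induces an equivalence $\rD(\B)/\cL\simeq\rD(\A)/\cL'$. In particular, $\B\to\A$ is a localization with kernel $\cL$ if and only if $F(H^0\A)=0$.
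\end{Prop}
\begin{proof}
The first assertion is as in \cite[3.4]{Ha}. The restriction $\rD(H^0\A)\to\rD(\B)$ preserves coproducts, so $\cL$ contains the heart. Each $L\in\rD^{\geq n}$ is the homotopy colimit of the bounded modules $L^{\leq p}$, so it lies in $\cL$.

The modules $L$ with $\cone\eta_L\in\cL$ form a localizing subcategory containing $\Q$, so all modules have this property. Hence $GF\cL\subset\cL$ and $G\cL'\subset\cL$. The adjunction therefore descends to the quotients, where its unit is invertible. For $Q\in\Q$ we have $\varepsilon_{FQ}\circ F\eta_Q=1$ and $\cone F\eta_Q\in\cL'$. So the counit is invertible modulo $\cL'$ on $\M$, and hence on all of $\rD(\A)$.
\end{proof}

\begin{Lem}\label{descent}
Let $\B'$ be any connective dg category and $\B'\to\A$ a localization whose kernel contains $H^0\B'$. Then every $X\in\T$ is a summand of an object of some $\M_{[0,n]}$.
\end{Lem}
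\begin{proof}
Let $F',G',\Q'$ be the analogues of $F,G,\Q$ for $\B'$. As above, $F'$ kills all modules concentrated in positive degrees. Thus $X\simeq F'L$ for $L=(G'X)^{\leq0}$. By \eqref{colim}, there is a morphism $u\colon P\to L$ from a perfect module such that $F'u$ is a split epimorphism. Since $u$ vanishes on $W_{-1}P$, it factors through an object of some $\Q'_{[0,n]}$. Finally, $F'\Q'_{[0,n]}\subset\M_{[0,n]}$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
(1) Let $X\in\T$. By \eqref{colim} and adjunction, $\varepsilon_X$ is invertible if and only if the map
\begin{equation}\label{eps}
\colim_{(P,\,f\colon FP\to X)}\Hom(Z,FP)\to\Hom(Z,X),\qquad z\mapsto fz,
\end{equation}
is bijective for all $Z\in\T$. We claim that this is equivalent to the following condition, which is dual to the one in \cite[4.4]{Kr2}.
\begin{itemize}
\item[($\ast$)] For each $P\in\per\B$ and $f\colon FP\to X$, there are $g\colon P\to P'$ in $\per\B$ and a split monomorphism $s\colon X\to FP'$ with $sf=Fg$.
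\end{itemize}
Assume that \eqref{eps} is bijective. Choose $(P_1,f_1)$ and $s_1\colon X\to FP_1$ with $f_1s_1=1_X$. The element $1_{FP}$ at $(P,f)$ and the element $s_1f$ at $(P_1,f_1)$ both map to $f$. So there are morphisms $g\colon(P,f)\to(P',f')$ and $g_1\colon(P_1,f_1)\to(P',f')$ with $Fg=Fg_1\circ s_1f$. Then $s=Fg_1\circ s_1$ satisfies $f's=1_X$ and $sf=Fg$.

Conversely, assume ($\ast$), and let $r$ be a retraction of $s$. Since $r$ is a split epimorphism, \eqref{eps} is surjective. Moreover $g$ is a morphism $(P,f)\to(P',r)$, and $fz=0$ implies $Fg\circ z=sfz=0$. So \eqref{eps} is injective.

By \ref{lift}, condition ($\ast$) is the condition of the theorem for the object $X$. This proves (1).

(2) Suppose that the kernel is compactly generated, and let $f$ be a morphism of filtered objects. By \ref{lift} we may write $f\colon FP\to FP_0$. By \ref{verdier} it is a fraction $(Ft)^{-1}Fg$, where $g\colon P\to P'$ and $t\colon P_0\to P'$. Choose a $\Q$-filtration of $P'$ and transport its image to $FP_0$ along $Ft$. Then $f$ is filtered by \ref{lift}.

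Conversely, assume the condition. Objects of $\M$ admit filtrations, so $\B\to\A$ is a localization by (1). We verify \ref{verdier}(iii). Let $P_0\xrightarrow{h}P\xrightarrow{q}P_2$ be a triangle in $\per\B$ with $Fh=0$. Then $Fq$ has a retraction $f\colon FP_2\to FP$. By the assumption and \ref{lift}, there are $g\colon P_2\to P'$ and an isomorphism $s\colon FP\to FP'$ with $sf=Fg$. Thus $F(gq)=s$ is invertible. Since $gqh=0$, the morphism $h$ factors through the cocone of $gq$, which lies in $\N^c$.

(3) Necessity is \ref{descent}. For sufficiency, consider the objects of $\T$ which, for every $m\in\mathbb Z$, are summands of objects of $\M_{[m,n]}$ for some $n$. They are closed under shifts and summands. They are also closed under extensions. Indeed, if $X'$ is a summand of an object of $\M_{[m,n]}$ and $X''$ is a summand of an object of $\M_{[n+1,n']}$, then every object of $X'\ast X''$ is a summand of an object of $\M_{[m,n']}$. The condition on the objects $M[-m]$ says that this thick subcategory contains $\M$, so it equals $\T$.

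Now let $N\in\Mod H^0\A$, and let $u\colon P\to N$ be a morphism with $P\in\Q_{[a,b]}$. Take $m\geq\max\{b,1\}$. By the above and \ref{lift}, there is a split epimorphism $FP'\to FP$ with $P'\in\Q_{[m,n]}$. By \ref{compare} it has the form $Fg$. We have $ug=0$ since $P'\in\rD^{\leq-1}$. Hence $u$ factors through $P\to\cone g$, and this morphism is killed by $F$. It follows from \eqref{colim} that $FN=0$, and we conclude by \ref{excision}.

(4) For $M=FQ$ with $Q\in\Q$, we have $Q^{\leq-1}=R(M[-1])[1]$, so there is a triangle
\begin{equation}\label{H0}
R(M[-1])[1]\to Q\to H^0Q.
\end{equation}
The functor $F$ takes its first map to $\rho_{M[-1]}[1]$. So $H^0Q$ is perfect if and only if $R(M[-1])$ is, and $FH^0Q\simeq\Phi(M[-1])[1]$. By \eqref{length} and \ref{res}, the module $H^0Q$ is perfect and killed by $F$ if and only if $M[-1]$ has a finite right $\M$-resolution. Now apply \ref{excision}.
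\end{proof}

\subsection{Consequences}
The first consequence is immediate from \ref{main}(4) and \ref{verdier}.

\begin{Cor}\label{oneside}
If $\M[-1]\subset\M$, then there is an equivalence up to summands $\per\B/\thick H^0\A\to\per\A$.
\end{Cor}

This applies, for example, to the finitely generated modules over a right Noetherian ring, viewed as a full subcategory of the dg singularity category. There $[-1]$ is the syzygy. The next consequence follows from \ref{descent} and \ref{main}(3).

\begin{Cor}\label{cosg}
Suppose that there is a localization $\B'\to\A$ from a connective dg category whose kernel contains $H^0\B'$. Then $\A^{\leq0}\to\A$ is a localization with kernel $\Loc H^0\A$.
\end{Cor}

Thus every cosingularity category $\per\Gamma/\thick(\md H^0\Gamma)$ is a localization of the truncated derived endomorphism algebra of the image of $\Gamma$, whether or not that algebra is $\Gamma$ itself. The assumption on the kernel cannot be removed, by \ref{weak}.

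\section{Connective resolutions}
Suppose that $\M$ is contravariantly finite in $\T$. Then the category $\md H^0\A$ of finitely presented modules is abelian, and it contains $H^jGX$ for all $X\in\T$ \cite[5.11]{Ha}. Hence it also contains the cohomologies of perfect $\B$-modules. The global dimension of $\B$ is the supremum of the projective dimensions over $\B$ of the objects of $\md H^0\A$ \cite[2.5]{Ha}. By \cite[2.4]{Ha},
\[ \gldim\B\leq g\iff\md H^0\A\subset\Q_{[0,g]}. \]

\subsection{A characterization}
\begin{Thm}\label{conn}
Suppose that $\M$ is contravariantly finite in $\T$, and let $c\geq1$. Then $\B\to\A$ is a localization and $\gldim\B\leq c+1$ if and only if the following hold.
\begin{enumerate}
\item[(a)] Every object of $\M[-1]\ast\M$ has a right $\M$-resolution which stops after $c$ steps.
\item[(b)] Every object of $\T$ has a right $\M$-resolution which stops, and whose residue $Z$ satisfies $\Hom(\M[j],Z)=0$ for all $j\geq c$.
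\end{enumerate}
\end{Thm}

We need two lemmas, in which $\M$ is contravariantly finite.

\begin{Lem}\label{gl}
Condition {\rm(a)} is equivalent to $\gldim\B\leq c+1$. Moreover, if $RX$ is perfect for all $X\in\T$, then $\md H^0\A\subset\per\B$.
\end{Lem}
\begin{proof}
Let $C$ be the cone of a morphism in $\Q$, and put $N=H^0C$ and $X=FC[-1]$. As $C$ varies, $N$ runs through $\md H^0\A$ and $X$ runs through $\M[-1]\ast\M$. By \ref{compare} we have $RX\simeq(C[-1])^{\leq0}$, which gives a triangle $RX[1]\to C\to N$. So $N$ is perfect if and only if $RX$ is. Since $\ell(C)\leq1$, we also have
\[ \ell(N)\leq\max\{1,\ell(RX)+2\},\qquad \ell(RX)\leq\max\{0,\ell(N)-2\}. \]
By \eqref{length}, $N\in\Q_{[0,c+1]}$ if and only if $RX\in\Q_{[0,c-1]}$. Now apply \ref{res}.
\end{proof}

\begin{Lem}\label{perf}
If $\md H^0\A\subset\per\B$, then $RX$ is perfect for all $X\in\T$.
\end{Lem}
\begin{proof}
All cohomologies of $GX$ are perfect, so the perfectness of $(GX)^{\leq p}$ does not depend on $p$. The objects $X$ with this property include $\M$ and are closed under shifts and summands. Let $X\to Y\to Z$ be a triangle with $RX$ and $RY$ perfect, and put $K=\cone(RX\to RY)$. Then $K\in\rD^{\leq0}$ and $H^0K$ is finitely presented, so $K^{\leq-1}$ is perfect. By the five lemma, $K^{\leq-1}\simeq(GZ)^{\leq-1}$. So these objects form a thick subcategory, which must be $\T$.
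\end{proof}

\begin{proof}[Proof of \ref{conn}]
By \ref{gl} we may assume that (a) holds and $\gldim\B\leq c+1$. By \ref{perf} and \ref{res}, every $X\in\T$ has a resolution which stops, with residue $\Phi X$. So (b) says that $G\Phi X\in\rD^{\geq1-c}$ for all $X\in\T$.

Suppose that $\B\to\A$ is a localization. Then $\Phi X\simeq F((GX)^{>0})$. Each $N\in\md H^0\A$ lies in $\Q_{[0,c+1]}$, so $GFN\in\rD^{\geq-c}$ by \ref{compare}. The module $(GX)^{>0}$ is a homotopy colimit of finite extensions of objects $N[-j]$ with $j\geq1$. Hence $G\Phi X\in\rD^{\geq1-c}$.

Conversely, assume (b). The cone of $F((GX)^{\leq p})\to X$ is $\Phi(X[p])[-p]$, whose cohomology lies in degrees at least $p+1-c$. So this map is bijective on $H^j$ for $j\leq p-c$. Since $FGX$ is the homotopy colimit of the modules $F((GX)^{\leq p})$, the counit $\varepsilon_X$ is invertible.
\end{proof}

\begin{Cor}\label{homfin}
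Let $A$ be a dg algebra over a field such that $\per A$ is Hom-finite. Then $A$ gives a connective resolution if and only if {\rm(b)} holds for some $c$.
\end{Cor}
\begin{proof}
Here $\M=\add A$ is contravariantly finite. If (b) holds, then all objects of $\md H^0A$ are perfect by \ref{res} and \ref{gl}. They have finite length and there are finitely many simple modules, so $\ell$ is bounded on them. Thus (a) holds after increasing $c$.
\end{proof}

\subsection{Finite resolutions and the global dimension}
In the next theorem, the bound in (i)$\Rightarrow$(ii) and the first vanishing are due to Hanihara \cite[5.16, 5.17]{Ha}. The converse and the equality are new.

\begin{Thm}\label{exact}
For $n\geq0$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every object of $\T$ has a finite right $\M$-resolution of length at most $n$.
\item[(ii)] $\M$ is contravariantly finite, $\gldim\B\leq n+2$, and $H^0\A\lotimes_\B\A=0=\A\lotimes_\B H^0\A$.
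\end{enumerate}
If $\T\neq0$ and $n$ is minimal with these properties, then $\gldim\B=n+2$.
\end{Thm}
\begin{proof}
The duality $\RHom_\A(-,\A)$ reverses shifts and the order of extensions. So \ref{main}(3) and \ref{excision}, applied to $\A^{\op}$, show that $\A\lotimes_\B H^0\A=0$ if and only if every object of $\T$ is a summand of an object of some $\M_{[-m,0]}$.

Assume (i). Then $\M$ is contravariantly finite, and \ref{gl} with $c=n+1$ gives the bound. Also $\T=\M_{[0,n]}$, and hence $\T=\M_{[-n,0]}$. This gives both vanishing statements.

Assume (ii), and let $X\in\T$. By \ref{excision} we have $\Phi X\simeq F((GX)^{>0})=0$. By the first paragraph and \ref{lift}, $X$ is a summand of $FP$ for some $P\in\Q_{[-m,0]}$. By \ref{compare}, $RX$ is then a summand of $P^{\leq0}$. Consider the triangle
\[ P^{>0}[-1]\to P^{\leq0}\to P. \]
Its first term is a finite extension of objects $N[-j]$ with $N\in\md H^0\A$ and $j\geq2$. So it is perfect with $\ell\leq n$. Since $\ell(P)\leq0$, we get $RX\in\Q_{[0,n]}$, and (i) follows from \ref{res}.

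For $n\geq1$, the last assertion follows from the equivalence for $n-1$. Let $n=0$ and choose $0\neq Q\in\Q$. Then $Q'=R(FQ[-1])$ is a non-zero object of $\Q$, and \eqref{H0} gives a triangle $H^0Q\to Q'[2]\to Q[1]$. Since $\ell(Q'[2])=2$ and $\ell(Q[1])=1$, we have $\ell(H^0Q)\geq2$.
\end{proof}

\begin{Ex}
Both vanishing conditions are needed. Let $k$ be a field, $\T=\Db(\md k)$ and $\M=\add\{k[i]\mid i\leq0\}$. Then $\gldim\B\leq2$ by \ref{gl}, and $H^0\A\lotimes_\B\A=0$ by \ref{main}(4). However, the shortest resolution of $k[p]$ has length $p$ for each $p\geq0$. For the other condition, take $\A=k$ and $\M=\add k$ in $\T$: here $k[-1]$ has no finite resolution. The same holds for $\M=\add\{k[i]\mid i\geq0\}$, for which $\A\lotimes_\B H^0\A=0$ by \ref{main}(4) applied to $\A^{\op}$.
\end{Ex}

\section{Examples}
In this section $k$ is a field. We show that the four properties in \ref{main} are distinct. A non-zero connective dg category has property (2) but not (3). The algebra $k[z^{\pm1}]\otimes k[\epsilon]/(\epsilon^2)$ with $|z|=-2$ and $|\epsilon|=-1$ has (2) and (3) but not (4). Indeed, its truncation is $k[z]\otimes k[\epsilon]/(\epsilon^2)$, and the kernel is generated by the cone of $z$ and also by the module $k$, which is not perfect. The remaining cases are given by the following result.

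\begin{Thm}\label{counter}
\begin{enumerate}
\item There is a dg algebra $A$ with all $H^iA$ finite dimensional such that $A^{\leq0}$ is smooth and $A^{\leq0}\to A$ is a localization whose kernel is not compactly generated.
\item There is a non-zero dg category $\A$ such that $\A^{\leq0}\to\A$ is a localization whose kernel is $\Loc H^0\A$ and contains no non-zero perfect module.
\end{enumerate}
\end{Thm}

Smooth connective dg algebras have finite global dimension \cite[2.9]{Ha}. So the algebra in (1) gives a connective resolution of the Hom-finite category $\per A$. By \ref{verdier}, this category is not a Verdier quotient of $\per A^{\leq0}$ under induction, even up to summands.

\subsection{Two constructions}
The first construction turns a given localization into a truncation. Let $\B_0\to\B_1$ be a localization which is the identity on objects, where $\B_0$ is concentrated in degrees $\leq0$. Let $\N_0$ be its kernel and let $K$ be the cone of the bimodule map $\B_0\to\B_1$. Assume that $K$ has no cohomology below degree $-e$, for some even $e>0$. Take a central variable $z$ of degree $-e$, and put $L=k[z^{\pm1}]/k[z]$.

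Let $\A$ be the dg category with the same objects whose morphism complexes are the homotopy pullbacks of
\[ \B_0[z^{\pm1}]\longrightarrow\B_1[z^{\pm1}]\longleftarrow\B_1[z]. \]
Its morphisms compose as triangular matrices. There are dg functors $\B_0[z]\to\A$, $\A\to\B_0[z^{\pm1}]$ and $\A\to\B_1[z]$.

\begin{Prop}\label{z}
\begin{enumerate}
\item The cone of $\B_0[z]\to\A$ is $K\otimes L[-1]$, and $\B_0[z]\to\A^{\leq0}$ is a quasi-equivalence.
\item The functor $\B_0[z]\to\A$ is a localization. Its kernel $\N$ consists of the modules killed by both of the inductions to $\B_0[z^{\pm1}]$ and to $\B_1[z]$.
\item If $\N$ is compactly generated, then so is $\N_0$. If $\N_0$ contains no non-zero perfect module, then neither does $\N$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The square formed by $\B_0[z]$ and the diagram above is the tensor product of $\B_0\to\B_1$ and $k[z]\to k[z^{\pm1}]$. So its total cone is $K\otimes L$, which gives the formula. The cohomology of $K\otimes L[-1]$ lies in degrees $\geq1$.

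(2) The description of $\N$ follows from the two dg functors out of $\A$ and the triangle of bimodules $\A\to\B_0[z^{\pm1}]\oplus\B_1[z]\to\B_1[z^{\pm1}]$. Since $K\lotimes_{\B_0}\B_1=0$ and $L[z^{-1}]=0$, the bimodule $K\otimes L$ lies in $\N$ as a right module. So $F\eta_Q$ is invertible for representable $Q$, and hence so is $\varepsilon_{FQ}$.

(3) The functor $T=-\lotimes_{\B_0[z]}\B_0$ takes a module to the cone of $z$. It preserves coproducts and perfect modules, and maps $\N$ to $\N_0$. A module $N\in\N_0$, with $z$ acting by zero, lies in $\N$ and satisfies $TN\simeq N\oplus N[e+1]$. This proves the first statement. For the second, let $P\in\N$ be perfect. Then $TP=0$, so $z$ acts bijectively on the cohomology of $P$. Since this is bounded above, $P=0$.
\end{proof}

The second construction produces localizations from directed quivers. It is a dg version of an idea of Neeman--Ranicki--Schofield \cite{NRS}. For a dg algebra $E$, let $E\langle r\rangle$ be the dg category with objects $0,\ldots,r$ and morphism complex $E[2j-2i]$ from $i$ to $j$. It is Morita equivalent to $E$.

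Let $\B_0$ be the dg path category of a finite quiver on the vertices $0,\ldots,r$. Assume that all arrows go from smaller to larger vertices, that differentials of arrows are combinations of paths of length at least two, and that there are closed arrows $\tau_i\colon i-1\to i$ of degree $-2$. Then $\B_0$ is smooth and proper. Let $\varphi\colon\B_0\to E\langle r\rangle$ be a dg functor which is the identity on objects and has $\varphi(\tau_i)=1$.

Let $\Omega$ be the free graded $E$-bimodule on symbols $D\gamma$ for the arrows $\gamma$ other than the $\tau_i$. Its differential is $\partial D\gamma=D\partial\gamma$, where $D$ is extended by the Leibniz rule, $D\tau_i=0$, and paths act through $\varphi$. Put $\Omega_E=\Ker(E\otimes E\to E)$. If $E$ is free as a graded algebra, then $\Omega_E$ is the free graded bimodule on the elements $Dx=x\otimes1-1\otimes x$ for the generators $x$.

\begin{Lem}\label{quiver}
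If the map $\Omega\to\Omega_E$, $D\gamma\mapsto\varphi\gamma\otimes1-1\otimes\varphi\gamma$, is a quasi-isomorphism, then $\varphi$ is a localization.
\end{Lem}
\begin{proof}
The standard cofibrant resolution of the diagonal bimodule of $\B_0$ has a generator $e_i$ for each vertex and a generator $D\gamma$ for each arrow $\gamma\colon i\to j$, which maps to $\gamma e_i-e_j\gamma$. So $E\lotimes_{\B_0}E$ is freely generated as a graded $E$-bimodule by the same symbols. The $D\tau_i$ and their boundaries $e_{i-1}-e_i$ generate a contractible sub-bimodule. The quotient is the cone of $\Omega\to E\otimes E$, and by assumption multiplication is a quasi-isomorphism from this cone to $E$.
\end{proof}

\subsection{Kernels which are not compactly generated}
We need a variant of the theorem of S\k{a}siada and Cohn \cite{SC}, who treat the relation $t=yt^2y$. With two auxiliary variables there is a short proof.

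\begin{Lem}\label{sasiada}
In the ring $k\langle\!\langle x,y,t\rangle\!\rangle$ of non-commutative power series, $t$ does not belong to the two-sided ideal generated, without taking closure, by $t-yt^2x$.
\end{Lem}
\begin{proof}
Suppose that $t=\sum_{i=1}^np_i(t-yt^2x)q_i$, and take $m>n$. Put $a_1=1$ and $a_j=2a_{j-1}+2$. On the free $k[[s]]$-module with basis $e_1,\ldots,e_m$, define
\[ te_j=s^{a_j}e_j,\qquad xe_j=se_{j-1},\qquad ye_j=se_{j+1}, \]
where $e_0=e_{m+1}=0$. These operators are divisible by $s$, so they define an action of the power series ring. The operator $t-yt^2x$ kills $e_2,\ldots,e_m$, so it has rank at most one. Then $t$ has rank at most $n$, whereas its rank is $m$.
\end{proof}

\begin{proof}[Proof of \ref{counter}(1)]
Let $\B_0$ be the dg path category on the vertices $0,\ldots,4$ with the arrows $\tau_1,\ldots,\tau_4$ and
\[ x\colon0\to1,\quad t_1\colon1\to2,\quad t_2\colon2\to3,\quad y\colon3\to4,\quad v\colon1\to3,\quad w\colon0\to4. \]
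The degrees are $|x|=|y|=0$, $|t_1|=|t_2|=-6$, $|v|=-9$ and $|w|=-13$. The non-zero differentials are
\[ \partial v=t_2\tau_2-\tau_3t_1,\qquad \partial w=\tau_4\tau_3t_1\tau_1-yt_2t_1x. \]
Let $E=k\langle x,y\rangle$ with both generators in degree $2$ and zero differential, and put $\B_1=E\langle4\rangle$. Define $\varphi\colon\B_0\to\B_1$ by $\tau_i\mapsto1$, $x\mapsto x$, $y\mapsto y$ and $t_1,t_2,v,w\mapsto0$. In $\Omega$ we have
\[ \partial Dv=Dt_2-Dt_1,\qquad\partial Dw=Dt_1, \]
since all other terms have a coefficient $t_1$ or $t_2$. So $\Omega$ is the direct sum of $\Omega_E$ and a contractible bimodule, and $\varphi$ is a localization by \ref{quiver}.

We claim that its kernel $\N_0$ is not compactly generated. Put $S=k\langle\!\langle x,y,t\rangle\!\rangle/(t-yt^2x)$. This is a local ring with residue field $k$, and $t\neq0$ in $S$ by \ref{sasiada}. Let $\beta$ be a central variable of degree $2$, and define a dg functor $\psi\colon\B_0\to S[\beta^{\pm1}]$ by
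\[ \tau_i\mapsto\beta^{-1},\qquad x\mapsto x,\qquad y\mapsto y,\qquad t_1,t_2\mapsto t\beta^{-3},\qquad v,w\mapsto0. \]
Its composite with the reduction $S[\beta^{\pm1}]\to k[\beta^{\pm1}]$ factors through $\varphi$.

Let $P\in\N_0$ be perfect, and represent it by a finite twisted complex. Its induction along $\psi$ is a finitely generated free graded $S[\beta^{\pm1}]$-module with a differential $\partial$, whose reduction to $k[\beta^{\pm1}]$ is contractible. Lift a contraction to a map $h$. Then $\partial h+h\partial$ is congruent to $1$ modulo the maximal ideal, so it is invertible. Hence $P$ is killed by induction along $\psi$. Now the morphism $t_1$ is killed by $\varphi$ but not by $\psi$, so it does not factor through a perfect module in $\N_0$. The claim follows from \ref{verdier}.

The category $\B_0$ is proper, and $\B_1$ is bounded below and finite dimensional in each degree. So the cohomology of $K$ is bounded below and finite dimensional in each degree, and we may apply \ref{z}. We obtain a dg category $\A$ with five objects whose truncation $\B_0[z]$ is smooth and localizes onto $\A$, with a kernel which is not compactly generated. The cohomology of $\A$ is finite dimensional in each degree, because this holds for $\B_0[z]$ and for $K\otimes L$. Take for $A$ the endomorphism dg algebra of the direct sum of the five objects.
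\end{proof}

\begin{proof}[Proof of \ref{counter}(2)]
Consider $B_0=k[x,y]/(xy)\subset B_1=k[x^{\pm1}]\times k[y^{\pm1}]$, with $|x|=|y|=-2$ and zero differential. Give $x$ and $y$ the weights $\alpha$ and $\beta$ in the free group $\mathsf F$ on these two letters. Let $\B_i$ be the dg category with object set $\mathsf F$ whose morphisms from $g$ to $h$ are the elements of $B_i$ of weight $hg^{-1}$. Induction along $\B_0\to\B_1$ is the direct sum of inverting $x$ and inverting $y$. It kills $K=\B_1/\B_0$, so $\B_0\to\B_1$ is a localization. Moreover, $K$ lies in degrees $\geq0$.

We show that $\N_0$ contains no non-zero perfect module $P$. The degree zero part of $\B_0$ is spanned by the identities. So $P$ is represented by a finite twisted complex whose differential has entries in the ideal $(x,y)$. Let $\Sigma\subset\mathsf F$ be the finite non-empty set of objects which occur in it. The cosets $\langle\alpha\rangle g$ and $\langle\beta\rangle g$ are the vertices of a tree whose edges are the elements $g\in\mathsf F$. The finite subforest with edge set $\Sigma$ has a leaf. So, by symmetry, we may assume that some coset $\langle\alpha\rangle g$ meets $\Sigma$ only in $g$. The complex $P[x^{-1}]$ is a direct sum indexed by the cosets of $\langle\alpha\rangle$. The summand for $\langle\alpha\rangle g$ is non-zero, and its differential vanishes since $\B_0(g,g)=k$. Thus $P\notin\N_0$.

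Now apply \ref{z} with $e=2$. The kernel $\N$ contains no non-zero perfect module. The modules $H^0\A(-,g)$ are one-dimensional, and $x,y,z$ act on them by zero, so they lie in $\N$. Hence $\N=\Loc H^0\A$ by \ref{excision}.
\end{proof}

\subsection{A localization which is not a truncation}
The last example shows that the assumption on the kernel in \ref{cosg} is needed.

\begin{Ex}\label{weak}
Let $\Lambda=k[x]/(x^3)$. The dg algebra $\REnd_\Lambda(k)$ is quasi-isomorphic to the cobar construction $E=k\langle\xi,\zeta\rangle$, where $|\xi|=|\zeta|=1$ and $\partial\zeta=\xi^2$. Put $\A=E\langle2\rangle$. Thus $\T=\Db(\md\Lambda)$ and $\M=\add(k\oplus k[2]\oplus k[4])$.

Let $\B_0$ have the arrows $\tau_i$ and $\xi_i\colon i-1\to i$ for $i=1,2$, with $|\xi_i|=-1$, together with $v,\zeta\colon0\to2$, where
\[ |v|=-4,\quad\partial v=\xi_2\tau_1-\tau_2\xi_1,\qquad|\zeta|=-3,\quad\partial\zeta=\xi_2\xi_1. \]
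Map it to $\A$ by $\tau_i\mapsto1$, $\xi_i\mapsto\xi$, $v\mapsto0$ and $\zeta\mapsto\zeta$. The map $\Omega\to\Omega_E$ is surjective, and its kernel is the contractible bimodule generated by $Dv$ and $D\xi_2-D\xi_1$. By \ref{quiver}, $\A$ is a localization of the smooth, proper and connective dg category $\B_0$.

However, $\A^{\leq0}\to\A$ is not a localization. Since $H^iE$ is one-dimensional for each $i\geq0$, the representable $\A^{\leq0}$-modules $Q_0,Q_1,Q_2$ form a full exceptional collection with Euler form $\chi(Q_i,Q_j)=1$ for $i\leq j$. As $\RHom_\Lambda(k,\Lambda)=k$, the module $G\Lambda$ has finite dimensional total cohomology. So it is perfect, and $\chi(Q_i,G\Lambda)=1$ for all $i$. It therefore has the same class as $Q_2$ in the Grothendieck group, which gives $\chi(G\Lambda,G\Lambda)=1$. But $\REnd_\Lambda(\Lambda)=\Lambda$ has Euler characteristic $3$, so $G$ is not fully faithful.

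By \eqref{colim} for $\B_0\to\A$, every object of $\T$ is a summand of a filtered object. So the condition on morphisms in \ref{main}(1) cannot be replaced by this condition on objects.
\end{Ex}

\end{document}
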